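\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\arraystretch}{1.25}

\title[Degenerate Principal Series of $E_7$]{The Degenerate Principal Series of $p$-adic Groups of Type $E_7$ via Alternating Sums of Intertwining Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20G41, 20G05}

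\begin{document}

\begin{abstract}
Halawi and Segal used a computer to find the reducibility points and the maximal semi-simple subrepresentations of the degenerate principal series of the split, simply-connected $p$-adic group of type $E_7$. We give a short proof of their theorem which can be checked by hand, and we correct one entry of it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field and let $G$ be the split, simply-connected group of type $E_7$ over $F$. This paper is concerned with the following question.

\begin{Que}\label{que}
Let $\pi$ be the representation of $G$ induced from a character of a maximal parabolic subgroup. When is $\pi$ reducible, and how many irreducible summands do its maximal semi-simple subrepresentation and quotient have?
\end{Que}

The earlier work closest to ours is the following.
\begin{itemize}
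\item Halawi and Segal answered Question \ref{que} in \cite[Theorem 4.2]{HS7}, and studied types $E_6$ and $E_8$ in \cite{HS6,HS8}. Their proof for $E_7$ is a computer calculation of Jacquet modules, supplemented by separate arguments for eleven cases. One of these requires the rank of a $10{,}080\times 2{,}903{,}040$ matrix.
\item As noted in \cite{HS8}, the non-unitary reducibility points can also be read from Shahidi's local coefficients; compare \cite{CS98}. This does not give the maximal semi-simple subrepresentation.
\item Solleveld \cite{Sol} proved the generalized injectivity conjecture of Casselman and Shahidi. Proposition \ref{prop:sub} below is the analogue, under Aubert duality, of a special case. We prove it directly.
\item Reeder \cite{Ree} studied generic constituents of unramified principal series by means of vector bundles on flag manifolds. Our use of the coinvariant algebra and of a Chern class follows his idea.
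\end{itemize}
None of the results of these papers is used in our proof.

Our approach is to decide whether $\pi$ embeds in a principal series with an anti-dominant character, whose maximal semi-simple subrepresentation is known. Such embeddings are used for a few cases in \cite{HS7}. Here all cases are decided by one identity, \eqref{eq:key}, for an alternating sum of intertwining operators over the stabilizer of the leading exponent. The alternation cancels poles, as it does in the divided differences of \cite{BGG}. No Hecke algebra is needed, ramified and unramified characters are treated together, and there is no restriction on $F$. The case-by-case work consists of small root computations, the longest of which is a table of sixteen lines.

One entry of \cite[Theorem 4.2]{HS7} is incorrect. The unitary representation induced from a quadratic character of the Levi subgroup $M_5$ is listed there as irreducible, whereas it has length $2$; see Remark \ref{rem:correction}. We prove the theorem with this correction, and every other entry is confirmed.

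The paper is organized in the following way.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notations and states the standard facts that we use.
\item Section \ref{sec:method} proves the identity \eqref{eq:key} and derives criteria from it.
\item Section \ref{sec:E7} states and proves the main result, Theorem \ref{thm:main}.
\item Appendix \ref{app} contains the table of roots used in the proof.
\end{itemize}

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Group Structure}

Fix a maximal split torus and a Borel subgroup $T\subset B$. Let $\Phi$ be the root system, $\Phi^+$ the positive roots and $\alpha_1,\dots,\alpha_7$ the simple roots, numbered as in \cite{Bou}. Thus $1,3,4,5,6,7$ form a chain and $2$ is joined to $4$. Let $X\supset Q$ be the weight and root lattices, so that $|X/Q|=2$, and let $V=X\otimes\C$. We identify roots with co-roots by the invariant form with $(\alpha,\alpha)=2$. The Weyl group $W$ contains $-1$. We say that $x\in W$ \textbf{inverts} $\alpha$ if $\alpha>0$ and $x\alpha<0$. For $R\subset\Phi$ we write $R^+=R\cap\Phi^+$.

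Fix $1\le i\le 7$. Let $M=M_i$ be the standard Levi subgroup with simple roots $\Delta_M=\{\alpha_l: l\ne i\}$, Weyl group $W_M$ and half sum of positive roots $\rho_M$. Let $\omega=\omega_i$ be the $i$-th fundamental weight. The \textbf{level} of a root $\alpha$ is $(\omega,\alpha)$. Put
\[
W^M=\{x\in W: x\Delta_M\subset\Phi^+\}.
\]
If $w_M$ is the longest element of $W_M$, then $w_P=-w_M$ lies in $W^M$, fixes $\rho_M$ and sends $\omega$ to $-\omega$.

Let $\g=V\oplus\bigoplus_\alpha\g_\alpha$ be the complex Lie algebra with root system $\Phi$. Let $e$ be a sum of non-zero root vectors, one for each root in $\Delta_M$. It belongs to an $\mathfrak{sl}_2$-triple with semi-simple element $2\rho_M$, and this triple acts on the span $\mathfrak n_j$ of the root spaces of level $j$. Let $\mathcal S$ be the multiset which contains a pair $(j,h)$ for each irreducible summand of $\mathfrak n_j$ of dimension $2h+1$, where $j\ge1$. On this summand $\rho_M$ has the eigenvalues $-h,-h+1,\dots,h$. Let $\mathcal S_k$ consist of the pairs with $k\mid j$, and let $\mathcal S_\infty=\emptyset$.

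\subsection{Characters and Stabilizers}

Characters of $T$ are written additively, and $\nu\in V$ also denotes the corresponding unramified character. For a character $\mu$, put $\mu_\alpha=\mu\circ\alpha^\vee$ and define $\Real\mu\in V$ by $|\mu_\alpha|=|\cdot|^{(\Real\mu,\alpha)}$. We call $\mu$ \textbf{anti-dominant} if $(\Real\mu,\alpha)\le0$ for all $\alpha>0$, and \textbf{dominant} if $-\mu$ is anti-dominant.

Every character of $M$ has the form $(|\cdot|^s\chi)\circ\omega$, where $s\in\R$ and $\chi$ is a unitary character of $F^\times$ of order $k\le\infty$. Its normalized induction to $G$ is denoted by $\pi$, or by the triple $[i,s,k]$. The \textbf{leading exponent} of $\pi$ is
\[
\lambda=\chi\circ\omega+s\omega-\rho_M .
\]
Let $W_\lambda$ be its stabilizer. We call $\pi$ \textbf{regular} if $W_\lambda=\{1\}$. For $n\in\Z$ let
\[
R_n=\{\alpha\in\Phi:\lambda_\alpha=|\cdot|^n\}.
\]
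A root $\alpha$ of level $j$ lies in $R_n$ if and only if $k\mid j$ and $js-(\rho_M,\alpha)=n$. In particular, all roots in $R_0^+$ and $R_1^+$ have positive level. Let $W_0\subset W_\lambda$ be the Weyl group of the root system $R_0$. We will use three integers:
\[
r=[W_\lambda:W_0],\qquad m=|W_\lambda\cap W^M|,\qquad d=|R_0^+|-|R_1^+|.
\]
Counting the eigenvalues $js$ and $js-1$ of $\rho_M$ in each summand of $\mathfrak n_j$ gives
\begin{equation}\label{eq:d}
d=\#\{(j,h)\in\mathcal S_k: js=-h\}-\#\{(j,h)\in\mathcal S_k: js=h+1\}.
\end{equation}

\begin{Lem}\label{lem:m}
If $s>0$, or if $s=0$ and $k>2$, then $m=1$. If $s=0$ and $k\le2$, then $W_\lambda\cap W^M=\{1,w_P\}$.
\end{Lem}
\begin{proof}
Let $x\in W_\lambda\cap W^M$ and $y=x^{-1}\omega$. Then $(y,\alpha)\ge0$ for all $\alpha\in\Delta_M$. The equality $(\Real\lambda,y)=(\Real\lambda,\omega)$ reads
\[
(\rho_M,y)+s(\omega,\omega-y)=0,
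\]
and both terms are non-negative when $s\ge0$. If $s>0$ then $y=\omega$, so $x=1$. If $s=0$ then $y$ is orthogonal to $\Delta_M$, so $y=\pm\omega$ and $x\in\{1,w_P\}$. At $s=0$, the element $w_P$ fixes $\lambda$ exactly when $\chi^2=1$.
\end{proof}

If $k=\infty$, then $W_\lambda\subset W_M$, so $W_\lambda=\{1\}$. For finite $k$, the stabilizer of $\chi\circ\omega$ is $W_\chi=\{x: x\omega-\omega\in kX\}$. Since $W$ acts trivially on $X/Q$, we have a homomorphism
\[
\kappa:W_\chi\to X/Q,\qquad \kappa(x)=(x\omega-\omega)/k .
\]
Stabilizers of points in finite and affine Weyl groups are generated by reflections \cite[V.3.3]{Bou}. Applied to $\omega/k$, this shows that $\ker\kappa$ is the Weyl group of the system $\Phi_k$ of roots of level divisible by $k$. Applied to $\Real\lambda$, it shows that $W_\lambda\cap\ker\kappa=W_0$. Hence
\begin{equation}\label{eq:r}
r=|\kappa(W_\lambda)|\le2 .
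\end{equation}

\subsection{Representations}

Let $I(\mu)$ be the normalized principal series. The \textbf{exponents} of a representation are the characters of $T$ in its normalized Jacquet module. We use the following standard facts \cite{BZ,Cas}.
\begin{itemize}
\item The exponents of $I(\mu)$ are the $x\mu$ with $x\in W$, and its Jordan--H\"older factors depend only on $W\mu$. The exponents of $\pi\subset I(\lambda)$ are the $x\lambda$ with $x\in W^M$. So $\lambda$ occurs $m$ times in $\pi$.
\item An irreducible representation embeds in $I(\mu)$ if and only if $\mu$ is one of its exponents. So the maximal semi-simple subrepresentation of $\pi$ has length at most $m$.
\item A representation and its contragredient have the same exponents. This follows from Casselman's pairing, since $-1\in W$.
\end{itemize}

Let $w$ be the shortest element of $W$ such that $w\lambda$ is anti-dominant. It inverts exactly the positive roots with $(\Real\lambda,\alpha)>0$. Let $\Sigma$ be the maximal semi-simple subrepresentation of $I(w\lambda)$.

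\begin{Lem}\label{lem:ad}
\mbox{}
\begin{enumerate}
\item $\Sigma$ has length $r$, and each of its summands has an anti-dominant exponent.
\item Neither $I(w\lambda)/\Sigma$ nor $I(\lambda)/\pi$ has an anti-dominant exponent.
\item If $\mu$ is dominant, every non-zero quotient of $I(\mu)$ has an anti-dominant exponent.
\end{enumerate}
In particular, every summand of $\Sigma$ is a constituent of $\pi$. So $\pi$ is reducible if $r=2$. If $r=1$, then $\Sigma$ is the only constituent of $I(\lambda)$ with an anti-dominant exponent, and it occurs once.
\end{Lem}
\begin{proof}
Let $L$ be the standard Levi subgroup whose roots are those orthogonal to $\Real w\lambda$. Then $i_T^L(w\lambda)$ is a twist of a unitary principal series. By the Knapp--Stein dimension theorem \cite{Sil,Keys}, its commuting algebra has dimension $[W_\lambda:W_0]=r$. As $r\le2$, it is a sum of $r$ irreducible representations $\tau$. By the Langlands classification \cite[Chapter XI]{BW}, each $i_L^G\tau$ has a unique irreducible subrepresentation, and $\Sigma$ is their sum. By Frobenius reciprocity, the exponents of this subrepresentation include those of $\tau$. The exponents of all the $\tau$ together are the $xw\lambda$ with $x\in W_L$, and these are all the anti-dominant exponents of $I(w\lambda)$. This proves (1) and the first half of (2).

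If $x\lambda$ is anti-dominant and $\alpha\in\Delta_M$, then $(\Real x\lambda,x\alpha)=-1$ forces $x\alpha>0$. So $x\in W^M$, which proves the second half of (2). Finally, the contragredient of an irreducible quotient of $I(\mu)$ has the exponent $-\mu$, which gives (3).
\end{proof}

\subsection{Intertwining Operators}

We realize all $I(\mu+\nu)$, $\nu\in V$, on one space by restricting functions to a hyperspecial maximal compact subgroup. Evaluation at the identity is denoted by $\ev$.

Let $N_x(\mu):I(\mu)\to I(x\mu)$ be the standard intertwining operator multiplied by Shahidi's local coefficient \cite{CS80,Sha}. Thus $N_x$ is meromorphic in $\mu$ and preserves Jacquet's Whittaker functional, which is entire and non-zero for every $\mu$. Up to a holomorphic unit, the local coefficient is the product of $L(1,\mu_\alpha^{-1})/L(0,\mu_\alpha)$ over the roots inverted by $x$. This normalization and the theory for $SL_2$ give the following well-known properties.
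\begin{enumerate}
\item[(N1)] $N_{xy}(\mu)=N_x(y\mu)N_y(\mu)$ for all $x,y\in W$.
\item[(N2)] $N_x$ is holomorphic and non-zero at $\mu$, unless $x$ inverts a root with $\mu_\alpha=|\cdot|$.
\item[(N3)] Let $\alpha$ be simple. If $\mu_\alpha=1$, then $N_{s_\alpha}(\mu)$ is the identity. If $\mu_\alpha=|\cdot|^{-1}$, then $N_{s_\alpha}(\mu)$ kills the subrepresentation induced from a character of the Levi subgroup with roots $\pm\alpha$.
\item[(N4)] Suppose that $(\Real\mu,\alpha)>0$ for all $\alpha$ inverted by $x$. Then $\prod(\alpha,\nu)\cdot N_x(\mu+\nu)$ is holomorphic and non-zero at $\nu=0$, where the product is over the inverted roots with $\mu_\alpha=|\cdot|$. Its value there is a non-zero multiple of the convergent intertwining integral.
\end{enumerate}

\begin{Lem}\label{lem:wall}
Let $\mu$ be dominant or anti-dominant and let $\gamma$ be a root with $\mu_\gamma=1$. Then $N_{s_\gamma}$ is holomorphic at $\mu$, and $N_{s_\gamma}(\mu+\nu)$ is the identity for all small $\nu$ with $(\gamma,\nu)=0$.
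\end{Lem}
\begin{proof}
The stabilizer of $\Real\mu$ is a standard parabolic subgroup $W_L$. By (N2), the operators $N_y$ with $y\in W_L$ are holomorphic at each point of $W_L\mu$. Write $s_\gamma=y^{-1}s_\alpha y$ with $y\in W_L$ and $\alpha=y\gamma$ simple, and apply (N1) and (N3).
\end{proof}

\subsection{The Coinvariant Algebra}

For a root subsystem $R\subset R_0$ with Weyl group $W_R$, put $a_R(\nu)=\prod_{\gamma\in R^+}(\gamma,\nu)$. We write $a=a_{R_0}$. Let $\mathcal C$ be the quotient of $\C[V]$ by the ideal generated by the $W_0$-invariants which vanish at $0$. The same algebra is obtained if polynomials are replaced by holomorphic germs at $0$. We recall from \cite{BGG} that $\mathcal C$ is the cohomology ring of the flag variety of type $R_0$, that $\dim\mathcal C=|W_0|$, and that $a$ spans its top degree. By Poincar\'e duality, every non-zero ideal of $\mathcal C$ contains $a$.

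\section{The Method}\label{sec:method}

The object of this section is the operator
\[
A(\nu)=b(\nu)\,N_w(\lambda+\nu),\qquad\text{where}\quad b(\nu)=\prod_{\beta\in R_1^+}(\beta,\nu).
\]
By (N4), it is holomorphic at $0$ and $A(0):I(\lambda)\to I(w\lambda)$ is non-zero. Its relevance to Question \ref{que} is explained by the next lemma.

\begin{Lem}\label{lem:dichotomy}
\mbox{}
\begin{enumerate}
\item If $A(0)$ is injective on $\pi$, then the maximal semi-simple subrepresentation of $\pi$ is isomorphic to $\Sigma$.
\item If $r=1$ and $A(0)$ is not injective on $\pi$, then $\pi$ has an irreducible subrepresentation which is not isomorphic to $\Sigma$. In particular, $\pi$ is reducible.
\end{enumerate}
\end{Lem}
\begin{proof}
In case (1), $I(w\lambda)/A(0)\pi$ has the same exponents as $I(\lambda)/\pi$. So $\Sigma\subset A(0)\pi$ by Lemma \ref{lem:ad}. In case (2), the non-zero image of $A(0)$ contains $\Sigma$. Since $\Sigma$ occurs once in $I(\lambda)$, it does not occur in the kernel.
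\end{proof}

\subsection{Alternating Sums}

For a root subsystem $R\subset R_0$ and a holomorphic germ $p$ at $0\in V$, define a linear form on $I(w(\lambda+\nu))$ by
\[
\Lambda_{R,p}(\nu)=\frac1{a_R(\nu)}\sum_{u\in W_R}\sgn(u)\,p(u\nu)\,\ev\circ N_{uw^{-1}}(w(\lambda+\nu)).
\]
We write $\Lambda_p=\Lambda_{R_0,p}$. Let $E$ be the space of linear forms on $I(w\lambda)$ which factor through the generalized $\lambda$-eigenspace of its Jacquet module. It has dimension $|W_\lambda|$.

\begin{Prop}\label{prop:span}
Each $\Lambda_{R,p}$ is holomorphic at $\nu=0$. The forms $\Lambda_p(0)$ lie in $E$, and they span $E$ if $r=1$.
\end{Prop}
\begin{proof}
As $w\lambda$ is anti-dominant, each term of the sum is holomorphic by (N2). On the hyperplane $(\gamma,\nu)=0$, where $\gamma\in R$, the terms of $u$ and $us_\gamma$ cancel by (N1) and Lemma \ref{lem:wall}. So the sum is divisible by $a_R$.

For $W_0$-invariant $f$ we have $\Lambda_{fp}=f\Lambda_p$, so $p\mapsto\Lambda_p(0)$ factors through $\mathcal C$. The term of $u$ factors through the Jacquet module, and $T$ acts on it by $\lambda+u\nu$. Hence $\Lambda_p(0)$ factors through the Jacquet module, and $y\in T$ acts by
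\[
\Lambda_p(0)\longmapsto\lambda(y)\,\Lambda_{e_yp}(0),\qquad\text{where } e_y(\nu)=\nu(y).
\]
Since $e_y-1$ is nilpotent in $\mathcal C$, we get $\Lambda_p(0)\in E$. The $e_y$ generate the algebra $\mathcal C$, because their linear terms span the dual of $V$. So the kernel of $p\mapsto\Lambda_p(0)$ is an ideal of $\mathcal C$. By Lemma \ref{lem:wall} and (N2),
\[
\Lambda_a(0)=\sum_{u\in W_0}\ev\circ N_{uw^{-1}}(w\lambda)=|W_0|\,\ev\circ N_{w^{-1}}(w\lambda)\ne0 .
\]
The kernel does not contain $a$, and is therefore zero. The image has dimension $|W_0|$, which equals $\dim E$ when $r=1$.
\end{proof}

By the exactness of the Jacquet functor, we obtain the following.

\begin{Cor}\label{cor:count}
If $r=1$, the multiplicity of the exponent $\lambda$ in $A(0)\pi$ is the dimension of the span of the forms $\Lambda_p(0)A(0)|_\pi$, where $p$ runs over the homogeneous polynomials.
\end{Cor}

Let $\pi_t\subset I(\lambda+t\omega)$ be the representation obtained by replacing $s$ with $s+t$. Its underlying space does not depend on $t$.

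\begin{Prop}
Let $p$ be a homogeneous polynomial and let $t\neq0$ be small. Then, on $\pi_t$,
\begin{equation}\label{eq:key}
\Lambda_{R,p}(t\omega)A(t\omega)=c\;t^{\,\deg p+|R_1^+|-|R^+|}\sum_{u\in W_R\cap W^M}\sgn(u)\,p(u\omega)\,\ev\circ N_u(\lambda+t\omega),
\end{equation}
where $c=b(\omega)/a_R(\omega)\neq0$.
\end{Prop}
\begin{proof}
The constant $c$ is finite and non-zero because the roots involved have positive level. No positive root satisfies $(\lambda+t\omega)_\alpha=|\cdot|$, so every $N_u$ is holomorphic at $\lambda+t\omega$. By (N1), the formula holds with the sum taken over all of $W_R$. If $u\notin W^M$, then $u=u's_\alpha$ with $\alpha\in\Delta_M$ and $\ell(u')<\ell(u)$. The factor $N_{u'}$ is holomorphic by (N2), and $N_{s_\alpha}$ kills $\pi_t$ by (N3).
\end{proof}

\subsection{Embedding Test}

A subrepresentation of $I(\lambda)$ on which $\ev$ vanishes is zero. So $A(0)$ is injective on $\pi$ whenever $\ev|_\pi$ factors through it.

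\begin{Prop}\label{prop:embed}
Suppose that there is a root subsystem $R\subset R_0$ such that $|R^+|\ge|R_1^+|$ and $W_R\cap W^M=\{1\}$. Then $A(0)$ is injective on $\pi$.

The second condition holds if some non-negative combination $\xi$ of the roots in $\Delta_M$ satisfies $(\gamma,\xi)>0$ for all $\gamma\in R^+$.
\end{Prop}
\begin{proof}
By \eqref{eq:key}, we have $t^{|R^+|-|R_1^+|}\Lambda_{R,1}(t\omega)A(t\omega)=c\cdot\ev$ on $\pi_t$. Letting $t\to0$ proves the first claim.

Let $1\ne u\in W_R$. Since $\omega$ is strictly dominant for $R^+$, the vector $\omega-u^{-1}\omega$ is a non-empty sum of roots in $R^+$. Hence $(\omega,u\xi)<(\omega,\xi)=0$. So $u\alpha<0$ for some $\alpha\in\Delta_M$.
\end{proof}

\subsection{A Subrepresentation in the Left Half-Line}

\begin{Lem}\label{lem:euler}
If $s\le0$, then $b\neq0$ in $\mathcal C$.
\end{Lem}
\begin{proof}
Let $G_0$ be the connected complex group with Lie algebra $\g_0=V\oplus\bigoplus_{\gamma\in R_0}\g_\gamma$, and let $B_0$ be its Borel subgroup defined by $R_0^+$. The group $G_0$ acts on $\g_{-1}=\bigoplus_{\beta\in R_{-1}}\g_\beta$. The subspace $\mathfrak u$ spanned by the positive root spaces in $\g_{-1}$ is $B_0$-stable. It contains $e$, and it contains the part of $\g_{-1}$ of non-negative level.

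In a level $-j<0$ with $k\mid j$, the spaces $\g_0$ and $\g_{-1}$ are the eigenspaces of $\rho_M$ with the eigenvalues $-js\ge0$ and $1-js$. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}e$ maps the first onto the second. Thus
\[
[\g_0,e]+\mathfrak u=\g_{-1},
\]
so $G_0\cdot\mathfrak u$ is dense in $\g_{-1}$. It is also closed, since $G_0/B_0$ is projective. Hence $G_0\cdot\mathfrak u=\g_{-1}$.

Each $z\in\g_{-1}$ defines a section of the vector bundle $G_0\times_{B_0}(\g_{-1}/\mathfrak u)$ on $G_0/B_0$. Its zero set $\{gB_0: z\in g\mathfrak u\}$ is non-empty, by what was just shown. These sections generate the bundle, so a general one is transversal to the zero section. The top Chern class is therefore the class of a non-empty subvariety of a projective manifold, and is not zero. The weights of $\g_{-1}/\mathfrak u$ are the $-\beta$ with $\beta\in R_1^+$, so this class is $\pm b$.
\end{proof}

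\begin{Prop}\label{prop:sub}
If $s\le0$, then $\pi$ has an irreducible subrepresentation with an anti-dominant exponent.
\end{Prop}
\begin{proof}
Let $v$ be the shortest element of $W$ such that $v\lambda$ is dominant. Put
\[
C(\nu)=b'(\nu)\,N_{v^{-1}}(v(\lambda+\nu)),\qquad\text{where}\quad b'(\nu)=\prod_{\beta\in R_1,\ \beta<0}(\beta,\nu).
\]
By (N4), $C$ is holomorphic at $0$ and $C(0):I(v\lambda)\to I(\lambda)$ is non-zero. By parts (2) and (3) of Lemma \ref{lem:ad}, the image of $A(0)C(0)$ lies in $\Sigma$.

By Lemma \ref{lem:euler}, there is a homogeneous $p$ such that $pb=a/|W_0|$ in $\mathcal C$. Then
\[
\sum_{u\in W_0}\sgn(u)\,(pb)(u\nu)=a(\nu),
\]
because no non-zero alternating polynomial has degree smaller than $\deg a$. The product $bb'$ is $W_0$-invariant, so (N1) gives
\[
\Lambda_p(\nu)A(\nu)C(\nu)=\sum_{u\in W_0}\frac{\sgn(u)\,(pb)(u\nu)}{a(\nu)}\;\ev\circ C(u\nu)\circ N_{vuv^{-1}}(v(\lambda+\nu)).
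\]
Take $\nu=t\omega$ and let $t\to0$. The coefficients do not depend on $t$ and their sum is $1$. The operators $N_{vuv^{-1}}$ tend to the identity by Lemma \ref{lem:wall}. Hence
\[
\Lambda_p(0)A(0)C(0)=\ev\circ C(0)\neq0 .
\]
So $\Lambda_p(0)\in E$ does not vanish on $\Sigma$, and $\lambda$ is an exponent of some summand $\sigma$ of $\Sigma$. Then $\sigma$ embeds in $I(\lambda)$, and its image lies in $\pi$ by Lemma \ref{lem:ad}(2).
\end{proof}

\subsection{Reducibility Test}

\begin{Prop}\label{prop:red}
If $s\ne0$, then $\pi$ is reducible if and only if $j|s|=h+1$ for some $(j,h)\in\mathcal S_k$.
\end{Prop}
\begin{proof}
The contragredient $\pi^\vee$ has the data $(-s,\chi^{-1})$ and the leading exponent $w_P\lambda$. So we may assume that $s>0$. By \eqref{eq:d}, we have $d\le0$, and the stated condition means that $d<0$. By Lemma \ref{lem:m}, $m=1$.

Suppose that $d<0$. If $r=2$, then $\pi$ is reducible by Lemma \ref{lem:ad}. If $r=1$, then by \eqref{eq:key} each $\Lambda_p(t\omega)A(t\omega)$ equals a constant multiple of $t^{\deg p-d}\ev$ on $\pi_t$, and so vanishes at $t=0$. By Corollary \ref{cor:count}, $\lambda$ is not an exponent of $A(0)\pi$. Hence $A(0)$ is not injective on $\pi$, and Lemma \ref{lem:dichotomy}(2) applies.

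Suppose that $d=0$. By Proposition \ref{prop:embed} with $R=R_0$, the maximal semi-simple subrepresentation of $\pi$ is $\Sigma$. It is irreducible because $m=1$. So $\Sigma^\vee$ is the unique irreducible quotient of $\pi^\vee$. It has an anti-dominant exponent, and by Lemma \ref{lem:ad} only one Jordan--H\"older factor of $\pi^\vee$ has this property. By Proposition \ref{prop:sub}, this factor is also a subrepresentation of $\pi^\vee$. It cannot lie in the unique maximal proper subrepresentation, so it is all of $\pi^\vee$.
\end{proof}

\subsection{Subrepresentations of Length Two}

\begin{Prop}\label{prop:two}
If $s\le0$, $r=1$, $d=0$ and $m=2$, then the maximal semi-simple subrepresentation of $\pi$ has length $2$.
\end{Prop}
\begin{proof}
Write $W_0\cap W^M=\{1,u\}$ and take $R=R_0$ in \eqref{eq:key}. The case $p=1$ shows that $\ev\circ N_u(\lambda+t\omega)|_{\pi_t}$ is holomorphic at $t=0$. It follows that $\Lambda_p(0)A(0)$ vanishes on $\pi$ whenever $\deg p>0$. By Corollary \ref{cor:count}, $\lambda$ occurs at most once in $A(0)\pi$, so $A(0)$ is not injective on $\pi$. Lemma \ref{lem:dichotomy}(2) and Proposition \ref{prop:sub} now give two inequivalent irreducible subrepresentations. The length is at most $m=2$.
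\end{proof}

\section{The Degenerate Principal Series of $E_7$}\label{sec:E7}

We first record the data attached to the seven Levi subgroups and then state the theorem. Its proof has two parts: the non-unitary points, with one exception, and the remaining cases.

\subsection{The Structure of the Maximal Parabolic Subgroups}

We write $a_1a_2\dots a_7$ for $\sum a_l\alpha_l$. Define $c_i$ by $\rho=\rho_M+c_i\omega$, where $\rho$ is the half sum of $\Phi^+$. A root $\alpha$ of level $j$ has height $jc_i+(\rho_M,\alpha)$. Hence $\mathcal S$ is found by counting the roots of \cite[Plate VI]{Bou} by level and height. The result is Table \ref{tab:S}. Moreover,
\begin{equation}\label{eq:R0}
\alpha\in R_0\iff k\mid j\ \text{ and }\ \operatorname{ht}\alpha=j(s+c_i).
\end{equation}

\begin{table}[H]
\caption{The values of $h$ with $(j,h)\in\mathcal S$}\label{tab:S}
\begin{tabular}{|c|c|c|l|l|l|l|l|}
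\hline
$i$ & type of $M_i$ & $c_i$ & $\dim\mathfrak n_j$ & $j=1$ & $j=2$ & $j=3$ & $j=4$\\ \hline
1 & $D_6$ & $\frac{17}2$ & $32,1$ & $\frac{15}2,\frac92,\frac52$ & $0$ & &\\
2 & $A_6$ & $7$ & $35,7$ & $6,4,3,2,0$ & $3$ & &\\
3 & $A_1A_5$ & $\frac{11}2$ & $30,15,2$ & $\frac92,\frac72,\frac52,\frac32,\frac12$ & $4,2,0$ & $\frac12$ &\\
4 & $A_1A_2A_3$ & $4$ & $24,18,8,3$ & $3,2,2,1,1,0$ & $3,2,1,1$ & $2,1$ & $1$\\
5 & $A_4A_2$ & $5$ & $30,15,5$ & $4,3,2,2,1,0$ & $3,2,1$ & $2$ &\\
6 & $D_5A_1$ & $\frac{13}2$ & $32,10$ & $\frac{11}2,\frac92,\frac52,\frac32$ & $4,0$ & &\\
7 & $E_6$ & $9$ & $27$ & $8,4,0$ & & &\\ \hline
\end{tabular}
\end{table}

\begin{Lem}\label{lem:r}
\mbox{}
\begin{enumerate}
\item $r=1$ if $k$ is odd, or if $k=2$ and $i\in\{1,3,4,6\}$.
\item $r=2$ for $[2,0,2]$, $[5,0,2]$, $[7,0,2]$, $[2,\pm2,2]$, $[5,\pm2,2]$ and $[4,\pm\frac12,4]$.
\item $r=1$ for $[5,\pm1,2]$ and $[5,\pm\frac32,2]$.
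\end{enumerate}
\end{Lem}
\begin{proof}
We use \eqref{eq:r}. Since $\pi$ and $\pi^\vee$ have conjugate leading exponents, we may take $s\le0$. Recall that $\omega_i\in Q$ exactly for $i\in\{1,3,4,6\}$, and that $(\eta,\eta)\notin\Z$ for $\eta\in X\setminus Q$.

(1) We have $k\kappa(x)=0$, so $\kappa$ is trivial for odd $k$. If $\omega\in Q$ and $x\omega=\omega+2\eta$ with $\eta\in X$, then $(\eta,\eta)=-(\omega,\eta)\in\Z$, so $\eta\in Q$.

(2) For $k=2$ and $i\in\{2,5,7\}$ we have $\kappa(-1)=\kappa(w_P)=-\omega\neq0$. This settles the three cases with $s=0$, where $w_P\in W_\lambda$. For $k=i=4$, the element $x\in W$ which induces the symmetry of the extended Dynkin diagram satisfies $x\omega_4=\omega_4-4\omega_7$, so $\kappa(x)\ne0$.

Thus, in each case with $s<0$, some $x\in W_\chi$ has $\kappa(x)\ne0$. After multiplying it by an element of $W(\Phi_k)$, we may assume that $x$ preserves $\Phi_k^+$. The simple roots of $\Phi_k^+$ are those in $\Delta_M$ and the lowest root of level $k$. By Table \ref{tab:S}, $\Real\lambda$ takes the value $-1$ on all seven of them. Hence $x$ fixes $\Real\lambda$.

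(3) Here $\Phi_2$ has type $A_7$, with simple roots $\alpha_2,\alpha_4,\alpha_3,\alpha_1,0112210,\alpha_7,\alpha_6$ in this order, and $W_\chi=S_8\times\{\pm1\}$. Up to a common shift, the coordinates of $\Real\lambda$ are $(0,1,2,3,4,3,4,5)$ for $s=-1$, and $(0,1,2,3,4,4,5,6)$ for $s=-\frac32$. Neither multiset is symmetric about a point, so $W_\lambda\subset S_8=\ker\kappa$.
\end{proof}

\subsection{Main Theorem}

\begin{Thm}\label{thm:main}
Let $\pi=[i,s,k]$.
\begin{enumerate}
\item Table \ref{tab:main} lists the values of $|s|$ for which $\pi$ is reducible or non-regular. Reducible regular points are marked by a star, and all other listed points are non-regular. At every point which is not listed, $\pi$ is regular and irreducible.
\item The maximal semi-simple subrepresentation of $\pi$ has length $2$ in the cases
\[
[2,-1,1],\ \ [2,-2,2],\ \ [5,-2,2],\ \ [4,-\tfrac12,4],\ \ [2,0,2],\ \ [4,0,2],\ \ [5,0,2],\ \ [7,0,2].
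\]
In all other cases, $\pi$ has a unique irreducible subrepresentation.
\end{enumerate}
\end{Thm}

\begin{table}[H]
\caption{Reducible points and non-regular points}\label{tab:main}
\begin{tabular}{|c|c|l|l|}
\hline
$i$ & $k$ & reducible & non-regular and irreducible\\ \hline
1 & 1 & $\frac{17}2^*,\frac{11}2,\frac72,\frac12$ & $\frac{15}2,\frac{13}2,\frac92,\frac52,\frac32,0$\\
 & 2 & $\frac12^*$ & $0$\\ \hline
2 & 1 & $7^*,5,4,3,2,1$ & $6,\frac32,\frac12,0$\\
 & 2 & $2,0$ & $\frac32,1,\frac12$\\ \hline
3 & 1 & $\frac{11}2^*,\frac92,\frac72,\frac52,\frac32,\frac12$ & $2,1,\frac16,0$\\
 & 2 & $\frac52^*,\frac32,\frac12$ & $2,1,0$\\
 & 3 & $\frac12^*$ & $\frac16$\\ \hline
4 & 1 & $4^*,3,2,\frac32,1,\frac23,\frac12$ & $\frac13,\frac14,0$\\
 & 2 & $2^*,\frac32,1,\frac12,0$ & $\frac14$\\
 & 3 & $1^*,\frac23$ & $\frac13,0$\\
 & 4 & $\frac12$ & $\frac14,0$\\ \hline
5 & 1 & $5^*,4,3,2,\frac32,1$ & $\frac23,\frac12,\frac13,0$\\
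 & 2 & $2,\frac32,1,0$ & $\frac12$\\
 & 3 & $1^*$ & $\frac23,\frac13,0$\\ \hline
6 & 1 & $\frac{13}2^*,\frac{11}2,\frac72,\frac52,\frac12$ & $\frac92,2,\frac32,1,0$\\
 & 2 & $\frac52^*,\frac12$ & $2,\frac32,1,0$\\ \hline
7 & 1 & $9^*,5,1$ & $8,7,6,4,3,2,0$\\
 & 2 & $0$ & \\ \hline
\end{tabular}
\end{table}

By contragredience, the maximal semi-simple quotient of $[i,s,k]$ has the same length as the maximal semi-simple subrepresentation of $[i,-s,k]$. So the theorem answers all of Question \ref{que}.

\begin{Remark}\label{rem:correction}
Theorem \ref{thm:main} differs from \cite[Theorem 4.2]{HS7} only at $[5,0,2]$. This representation is reducible by Lemmas \ref{lem:ad} and \ref{lem:r}(2) alone. The proof of its irreducibility in \cite[Proposition 4.7(3)]{HS7} asserts that the principal series of $SL_4$ attached to $\chi\circ(\omega_1+\omega_2+\omega_3)$ is irreducible for quadratic $\chi$. However, it is the restriction of the representation $\chi\times1\times\chi\times1$ of $GL_4$. That representation is isomorphic to its twist by $\chi\circ\det$, so its restriction is reducible.
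\end{Remark}

\subsection{Proof of Theorem \ref{thm:main} -- Part I, the Non-Unitary Points}

For $s\neq0$, the reducible points are those of Table \ref{tab:main}, by Proposition \ref{prop:red} and Table \ref{tab:S}. For $s>0$ we have $m=1$, so $\pi$ has a unique irreducible subrepresentation.

Let $s<0$ be a reducible point other than $[2,-1,1]$. We claim that Proposition \ref{prop:embed} applies. Counting the eigenvalue $js-1$ of $\rho_M$ gives
\begin{equation}\label{eq:R1}
|R_1^+|=\#\{(j,h)\in\mathcal S_k: h-j|s|\in\Z_{\ge1}\}.
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $R_1^+=\emptyset$, take $R=\emptyset$.
\item If $R_1^+=\{\beta\}$, with $\beta$ of level $j$, then $(\rho_M,\beta)=js-1<0$. So $(\beta,\alpha)=-1$ for some $\alpha\in\Delta_M$. The root $\gamma=\beta+\alpha$ lies in $R_0^+$ and $(\gamma,\alpha)=1$. Take $R=\{\pm\gamma\}$ and $\xi=\alpha$.
\item If $|R_1^+|\ge2$, then by \eqref{eq:R1} the point is one of those in Appendix \ref{app}, where $R$ and $\xi$ are given.
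\end{itemize}
By Lemma \ref{lem:dichotomy}(1), the maximal semi-simple subrepresentation of $\pi$ has length $r$. Lemma \ref{lem:r} covers all reducible points with $s<0$. It gives $r=2$ at $[2,-2,2]$, $[5,-2,2]$ and $[4,-\frac12,4]$, and $r=1$ at the others.

\subsection{Proof of Theorem \ref{thm:main} -- Part II, the Remaining Cases}

\subsubsection*{The case $[2,-1,1]$}
Here $r=1$, and $d=0$ by \eqref{eq:d}. By Proposition \ref{prop:two}, it is enough to show that $m=2$. By \eqref{eq:R0}, the system $R_0$ has type $A_2\times A_1\times A_1$, with simple roots
\[
\gamma_1=1112100,\quad\gamma_2=0111111,\quad\gamma_3=1111110,\quad\gamma_4=0112110,
\]
of which the first two span $A_2$. For $u\in W_0$, write $\omega-u^{-1}\omega=\sum n_l\gamma_l$. The $n_l$ determine $u$, and $n_3,n_4\in\{0,1\}$.

For $\alpha\in\Delta_M$, the root $u\alpha$ lies in $R_{-1}$, so it is positive exactly when its level is non-negative. Hence $u\in W^M$ if and only if $\sum n_l(\gamma_l,\alpha)\le0$ for all $\alpha\in\Delta_M$. The condition for $\alpha_5$ always holds. Those for $\alpha_1,\alpha_4,\alpha_3,\alpha_6,\alpha_7$ are
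\[
n_1+n_3\le n_2+n_4,\quad n_1+n_4\le n_2+n_3,\quad n_2\le n_1,\quad n_3+n_4\le n_1,\quad n_2\le n_3+n_4 .
\]
They are equivalent to $n_1=n_2=2n_3=2n_4$. The solutions $(0,0,0,0)$ and $(2,2,1,1)$ correspond to the identity and to the longest element of $W_0$. So $m=2$.

\subsubsection*{The case $s=0$}
Now $\pi$ is unitary, and hence semi-simple of length at most $m$. If $k>2$, then $m=1$ and $\pi$ is irreducible. Let $k\le2$, so that $W_\lambda\cap W^M=\{1,w_P\}$. We read $d$ from \eqref{eq:d} and $r$ from Lemma \ref{lem:r}.
\begin{itemize}
\item For $[2,0,2]$, $[5,0,2]$ and $[7,0,2]$ we have $r=2$. So $\pi$ has length $2$, by Lemma \ref{lem:ad}.
\item For $[4,0,2]$ we have $r=1$ and $d=0$. So $\pi$ has length $2$, by Proposition \ref{prop:two}.
\item In all other cases, $r=d=1$. Let $p$ be a linear form with $p(\omega)=1$, so that $p(w_P\omega)=-1$. By \eqref{eq:key}, the terms of $w_P$ cancel in
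\[
\bigl(t\Lambda_1(t\omega)+\Lambda_p(t\omega)\bigr)A(t\omega)=2c\cdot\ev\qquad\text{on }\pi_t .
\]
Letting $t\to0$ shows that $A(0)$ is injective on $\pi$. So $\pi\cong\Sigma$, which is irreducible.
\end{itemize}

\subsubsection*{Regularity}
The representation $\pi$ is non-regular if and only if $R_0\neq\emptyset$ or $r=2$. The first condition means that $h-j|s|\in\Z_{\ge0}$ for some $(j,h)\in\mathcal S_k$. The second implies that $\pi$ is reducible. Since Lemma \ref{lem:r} covers all reducible points, $r=2$ only at the points of Lemma \ref{lem:r}(2). Together with Table \ref{tab:S}, this gives the stars and the last column of Table \ref{tab:main}, and completes the proof. \qed

\appendix

\section{Data for the Embedding Test}\label{app}

Table \ref{tab:cert} lists the reducible points with $s<0$ and $|R_1^+|\ge2$, other than $[2,-1,1]$. For each of them it gives the simple roots of a subsystem $R$ and a vector $\xi$ whose $i$-th coefficient is zero. Two roots enclosed in braces span a system of type $A_2$, and all other pairs are orthogonal. So $|R^+|$ is the number of roots listed plus the number of pairs in braces. In each line:
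\begin{itemize}
\item every listed root has level divisible by $k$ and height $s+c_i$ times its level, so it lies in $R_0$;
\item $|R^+|=|R_1^+|$;
\item $(\gamma,\xi)=1$ for every listed root $\gamma$.
\end{itemize}

\begin{table}[H]
\caption{The subsystem $R$ and the vector $\xi$}\label{tab:cert}
\begin{tabular}{|l|c|c|l|c|}
\hline
$[i,s,k]$ & $s+c_i$ & $|R_1^+|$ & simple roots of $R$ & $\xi$\\ \hline
$[1,-\frac72,1]$ & 5 & 2 & 1111100, 1011110 & 0000210\\
$[1,-\frac12,1]$ & 8 & 3 & 1122110, 1112210, 1112111 & 0002120\\ \hline
$[2,-3,1]$ & 4 & 2 & 1111000, 0101110 & 1000010\\
$[2,-2,1]$ & 5 & 3 & 1111100, 0112100, 0101111 & 0001201\\ \hline
$[3,-\frac52,1]$ & 3 & 2 & 1011000, 0111000 & 0102000\\
$[3,-\frac32,1]$ & 4 & 4 & \{1111000, 0011110\}, 1011100 & 3000240\\
$[3,-\frac12,1]$ & 5 & 6 & \{1111100, 0011111\}, \{1011110, 0112100\} & 0003621\\
$[3,-\frac12,2]$ & 5 & 2 & 1123210, 1122211 & 0001200\\ \hline
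$[4,-1,1]$ & 3 & 4 & \{0111000, 0001110\}, 0101100 & 0300240\\
$[4,-\frac12,k]$, $k=1,2$ & $\frac72$ & 2 & 1122100, 0112210 & 0010100\\ \hline
$[5,-2,1]$ & 3 & 2 & 0101100, 0000111 & 0100001\\
$[5,-1,1]$ & 4 & 5 & \{1011100, 0101110\}, 0011110, 0001111 & 4023030\\ \hline
$[6,-\frac72,1]$ & 3 & 2 & 0001110, 0000111 & 0001200\\
$[6,-\frac52,1]$ & 4 & 2 & 0101110, 0001111 & 0102000\\
$[6,-\frac12,1]$ & 6 & 5 & \{1011111, 0112110\}, 1111110, 0111111 & 3264000\\ \hline
$[7,-1,1]$ & 8 & 2 & 1112111, 0112211 & 0002100\\ \hline
\end{tabular}
\end{table}

The pairing of $a_1\dots a_7$ with $\alpha_l$ is $2a_l$ minus the sum of the coefficients at the neighbours of $l$. For example, in the line $[4,-1,1]$ we have $\xi=3\alpha_2+2\alpha_5+4\alpha_6$. The pairings of the three roots with $(\alpha_2,\alpha_5,\alpha_6)$ are $(1,-1,0)$, $(-1,0,1)$ and $(1,1,-1)$, and each gives $(\gamma,\xi)=1$.

\begin{thebibliography}{99}

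\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys 28 (1973), no. 3, 1--26.

\bibitem{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, American Mathematical Society, 2000.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{Cas} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, lecture notes, 1974, revised 1995.

\bibitem{CS98} W. Casselman and F. Shahidi, \emph{On irreducibility of standard modules for generic representations}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 561--589.

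\bibitem{CS80} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980), 207--231.

\bibitem{HS6} H. Halawi and A. Segal, \emph{The structure of degenerate principal series representations of exceptional groups of type $E_6$ over $p$-adic fields}, arXiv:1811.02974.

\bibitem{HS7} H. Halawi and A. Segal, \emph{The degenerate principal series representations of exceptional groups of type $E_7$ over $p$-adic fields}, arXiv:1911.12570. All references are to the arXiv version of November 2019.

\bibitem{HS8} H. Halawi and A. Segal, \emph{The degenerate principal series representations of exceptional groups of type $E_8$ over $p$-adic fields}, arXiv:2206.05667.

\bibitem{Keys} C. D. Keys, \emph{On the decomposition of reducible principal series representations of $p$-adic Chevalley groups}, Pacific J. Math. 101 (1982), 351--388.

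\bibitem{Ree} M. Reeder, \emph{$p$-adic Whittaker functions and vector bundles on flag manifolds}, Compositio Math. 85 (1993), 9--36.

\bibitem{Sha} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981), 297--355.

\bibitem{Sil} A. J. Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic groups}, Proc. Amer. Math. Soc. 68 (1978), 243--246; correction, ibid. 76 (1979), 169--170.

\bibitem{Sol} M. Solleveld, \emph{On submodules of standard modules}, arXiv:2309.10401.

\end{thebibliography}

\end{document}
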